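\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jbr}[1]{\langle #1\rangle}

\begin{document}
\title[Scattering for the generalized KdV equation]
{Scattering for the generalized Korteweg-de Vries equation
via a pointwise estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Masaki and Segata on the
generalized Korteweg-de Vries equation in the space
$H^1\cap H^{0,1}$: scattering for small data, and the characterization
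of scattering by a weighted bound or by a decay condition.
The main ingredient is an elementary pointwise estimate for the Airy
group, which bounds the scattering norm by the weighted norm.
It replaces the Fourier-Lebesgue theory, the long time perturbation
and the compactness argument of the original proof. It also extends the
range of exponents from $8/5<\alpha<2$ to $3/2<\alpha<2$.
\end{abstract}

\maketitle

\section{Introduction}

We consider real-valued solutions of the generalized
Korteweg-de Vries equation
\begin{equation}\label{gKdV}
\pt_tu+\pt_x^3u=\pt_xF(u),\qquad F(u):=\mu|u|^{2\alpha}u,
\qquad t,x\in\R,
\end{equation}
with $\mu\in\R\setminus\{0\}$ and $\alpha>0$. Its mass and energy are
\[
M[u]:=\frac12\|u\|_{L^2}^2,\qquad
E[u]:=\frac12\|\pt_xu\|_{L^2}^2
+\frac{\mu}{2\alpha+2}\|u\|_{L^{2\alpha+2}}^{2\alpha+2}.
\]
Let $H^{0,1}$ be the space of functions $f$ with $\Jbr{x}f\in L^2(\R)$,
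where $\Jbr{x}=(1+x^2)^{1/2}$. We work with real-valued functions in
\[
\Sigma:=H^1\cap H^{0,1},\qquad
\|f\|_\Sigma^2:=\|f\|_{L^2}^2+\|\pt_xf\|_{L^2}^2+\|xf\|_{L^2}^2 .
\]
Our aim is to simplify the scattering theory in $\Sigma$ due to
Masaki and Segata \cite{MS}.

Scattering of small localized solutions was studied by Strauss
\cite{St}, Ponce and Vega \cite{PV}, and Christ and Weinstein \cite{CW},
and was obtained for all $\alpha>1$ by Hayashi and Naumkin \cite{HN}.
Recently Segata \cite{Se} treated small data in $\Sigma$ for all
$\alpha>1$, with convergence to the asymptotic state in $L^2$.
In these works the convergence takes place in a larger space than that
of the data. Scattering in the space of the data was proved by Kenig,
Ponce and Vega \cite{KPV} in critical Sobolev spaces for integers
$2\alpha\ge4$, and by Masaki and Segata \cite{MS0} in the critical
Fourier-Lebesgue space $\hat L^\alpha$, for a range that includes
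$8/5<\alpha<2$.

Building on \cite{MS0}, the paper \cite{MS} proves small data scattering
in $\Sigma$ for $8/5<\alpha<2$, together with two scattering criteria
for solutions of any size. We know of no other proof of these results.

\subsection{Local theory in a weighted space}
Let $V(t)=e^{-t\pt_x^3}$. For an interval $I$, put
\[
\|u\|_{S(I)}:=\|u\|_{L_x^{5\alpha/2}(\R;L_t^{5\alpha}(I))},\qquad
K_I(u):=\sup_{t\in I}\|V(-t)u(t)\|_\Sigma .
\]
We use the notion of solution from \cite{MS}.

\begin{definition}\label{D:sol}
A solution of \eqref{gKdV} on $I$ is a function $u:I\times\R\to\R$ such
that $V(-t)u(t)\in C(I;\Sigma)$, the norm $\|u\|_{S(I')}$ is finite for
compact $I'\subset I$, and
\[
u(t)=V(t-s)u(s)+\int_s^tV(t-\tau)\pt_xF(u(\tau))\,d\tau
\qquad(s,t\in I).
\]
\end{definition}

The following statement is all the local theory we need. We prove it
directly, so that nothing below depends on \cite{MS} or \cite{MS0}.

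\begin{theorem}[Local existence]\label{T:lwp}
Let $\alpha>3/2$, $t_0\in\R$ and $V(-t_0)u_0\in\Sigma$. There is a unique
maximal-lifespan solution with $u(t_0)=u_0$. Its lifespan is an open
interval $I_{\max}=(T_{\min},T_{\max})$, on which $M$ and $E$ are conserved.
If $T_{\max}<\infty$, then $K_{[t_0,T_{\max})}(u)=\infty$, and likewise
for $T_{\min}$.
\end{theorem}

\subsection{Main results}
A solution \emph{scatters in $\Sigma$ forward in time} if
$T_{\max}=\infty$ and $V(-t)u(t)$ converges in $\Sigma$ as $t\to\infty$.
Backward scattering is defined in the same way.
For $8/5<\alpha<2$, the next two theorems are the main results of \cite{MS}.

\begin{theorem}[Small data scattering]\label{thm1}
For $\alpha>3/2$ there is $\eps_0>0$ with the following property.
If $\|u_0\|_\Sigma\le\eps_0$, then the solution with $u(0)=u_0$ is global,
scatters in $\Sigma$ forward and backward in time, and obeys
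\[
K_\R(u)+\|u\|_{S(\R)}+\sup_{t\in\R}\Jbr{t}^{\frac13}\|u(t)\|_{L^\infty}
\lesssim\|u_0\|_\Sigma .
\]
\end{theorem}

\begin{theorem}[Scattering criterion]\label{thm2}
Let $3/2<\alpha<2$. For a maximal-lifespan solution $u$, each of the
following conditions implies the other two.
\begin{enumerate}
\item[(i)] $u$ scatters in $\Sigma$ forward in time.
\item[(ii)] $\sup_{t_0\le t<T_{\max}}\|V(-t)u(t)\|_{H^{0,1}}<\infty$
for some $t_0\in I_{\max}$.
\item[(iii)] For some $t_0\in I_{\max}$ and some
$\kappa>\frac{\alpha}{3(\alpha-1)(2\alpha+1)}$,
\[
\|u\|_{S([t_0,T_{\max}))}
+\sup_{t_0\le t<T_{\max}}\Jbr{t}^\kappa\|u(t)\|_{L^{2(2\alpha+1)}}<\infty .
\]
\end{enumerate}
When they hold, $T_{\max}=\infty$ and, for every $t_0\in I_{\max}$,
\begin{equation}\label{final}
K_{[t_0,\infty)}(u)+\|u\|_{S([t_0,\infty))}
+\sup_{t\ge t_0}\Jbr{t}^{\frac13}\|u(t)\|_{L^\infty}<\infty .
\end{equation}
The same is true backward in time.
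\end{theorem}

The equation and all these norms are invariant under
$u(t,x)\mapsto u(-t,-x)$, so we only treat the forward direction.

\subsection{Outline of the proof}
The main work in \cite{MS} is to bound $\|u\|_S$. For small data this
comes from the $\hat L^\alpha$ theory. Under (ii), a limit of
$V(-t_n)u(t_n)$ is extracted by compactness, a solution scattering to
this limit is taken, and the two solutions are compared by a long time
perturbation result based on fractional calculus.

We observe that the bound on $\|u\|_S$ does not require the equation.
At each fixed time,
\[
|V(t)f(x)|\lesssim\min\{\Jbr{t}^{-\frac13},\Jbr{x}^{-\frac12}\}\|f\|_\Sigma .
\]
Hence $\|u\|_{S(I)}\lesssim K_I(u)$ for \emph{every} function $u$, with a
small constant if $I$ is short or far from the origin. One estimate for
the Duhamel integral (Lemma \ref{L:main}) then gives local existence,
small data scattering and conditional scattering. For the implication
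(iii)$\Rightarrow$(ii), a single geometric mean replaces the iteration on
decay rates in \cite{MS}. The only space-time estimates we quote are
the classical linear ones at the $L^2$ level.

Several ingredients are borrowed. The operators $J$ and $\Lambda$ below
are used as in Hayashi and Naumkin \cite{HN}. The unknown
$Ju+3tF(u)$, and its estimate by local smoothing and the $S$-norm, are
from \cite{MS}; see also \cite{Se}. The $H^1$ estimate follows
\cite{KPV} and \cite[Proposition 3.3]{FLPV}, and the contraction in a
weaker metric goes back to Kato \cite{Ka}. The quantity $Q$ in the proof
of Lemma \ref{L:pw} is the one used by Ifrim, Koch and Tataru
\cite[Section 2]{IKT} in the oscillatory region of the Airy flow.

We write
\[
L:=\pt_t+\pt_x^3,\quad J:=V(t)xV(-t)=x-3t\pt_x^2,\quad
\Lambda:=1+x\pt_x+3t\pt_t ,
\]
so that, as operators on distributions,
\begin{equation}\label{comm}
LJ=JL,\qquad \pt_xJ=J\pt_x+1=\Lambda-3tL .
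\end{equation}
Space-time norms are taken over $I\times\R$, and $\alpha>3/2$ throughout.
Constants depend only on $\alpha$ and $\mu$ unless we say otherwise.

Section 2 contains the linear estimates. Theorems \ref{T:lwp},
\ref{thm1} and \ref{thm2} are proved in Sections 3, 4 and 5.

\section{Estimates for the Airy equation}

We begin with the estimates of Kenig, Ponce and Vega. Put
\[
\|w\|_{Z(I)}:=\sup_{t\in I}\|w(t)\|_{L^2}
+\|\pt_xw\|_{L_x^\infty L_t^2}+\|w\|_{L_x^5L_t^{10}} .
\]

\begin{proposition}\label{P:kpv}
Let $I$ be a compact interval, $s\in I$ and $w\in C(I;\mathcal S'(\R))$.
If $Lw=\pt_xG$, then
\begin{equation}\label{kpv1}
\|w\|_{Z(I)}\lesssim\|w(s)\|_{L^2}+\|G\|_{L_x^1L_t^2}.
\end{equation}
If $Lw=G+H$, then
\begin{equation}\label{kpv2}
\sup_{t\in I}\|w(t)\|_{L^2}+\|\pt_xw\|_{L_x^\infty L_t^2}
\lesssim\|w(s)\|_{L^2}+\|G\|_{L_x^{5/4}L_t^{10/9}}+\|H\|_{L_t^1L_x^2}.
\end{equation}
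In either case, $w\in C(I;L^2)$ if the right hand side is finite.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P:kpv}]
A solution in $C(I;\mathcal S')$ is determined by $w(s)$, so it is given by
Duhamel's formula. For \eqref{kpv1}, and for \eqref{kpv2} with $G=0$, see
\cite{KPV}; they are stated in this form in \cite[Lemma 2.1]{KKSV}.
The two bounds for the contribution of $G$ in \eqref{kpv2} are dual to the
$L_x^5L_t^{10}$ bounds in \eqref{kpv1} for the free solution and for the
Duhamel term, respectively (see also \cite[Lemma 2.6]{FLPV}).
Continuity follows by approximating $G$ and $H$ by test functions.
\end{proof}

These estimates will be combined with H\"older's inequality in the forms
\begin{equation}\label{holder}
\begin{aligned}
\||u|^{2\alpha}g\|_{L_x^1L_t^2}
&\le\|u\|_{S(I)}^{2\alpha}\|g\|_{L_x^5L_t^{10}},\\
\||u|^{2\alpha}g\|_{L_x^{5/4}L_t^{10/9}}
&\le\|u\|_{S(I)}^{2\alpha}\|g\|_{L_x^\infty L_t^2}.
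\end{aligned}
\end{equation}

Next we prove the pointwise estimate.

\begin{lemma}\label{L:pw}
For $f\in\Sigma$ and $t,x\in\R$,
\begin{equation}\label{pw}
|V(t)f(x)|\lesssim\min\{\Jbr{t}^{-\frac13},\Jbr{x}^{-\frac12}\}\|f\|_\Sigma .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:pw}]
Since the Airy function is bounded,
\begin{equation}\label{disp}
\|V(t)f\|_{L^\infty}\lesssim|t|^{-\frac13}\|f\|_{L^1}
\lesssim|t|^{-\frac13}\|f\|_{L^2}^{\frac12}\|xf\|_{L^2}^{\frac12}.
\end{equation}
With Sobolev's inequality this gives
$\|V(t)f\|_{L^\infty}\lesssim\Jbr{t}^{-1/3}\|f\|_\Sigma$.

It remains to bound $|x|\phi(x)^2$, where $\phi=V(t)f$. By density we may
assume that $f$ is a Schwartz function with $\|f\|_\Sigma=1$.
The function $Q:=x\phi^2-3t(\phi')^2$ satisfies
$Q'=\phi^2+2\phi'J\phi$, and so
\[
\|Q\|_{L^\infty}\le\|f\|_{L^2}^2+2\|f'\|_{L^2}\|xf\|_{L^2}\le1 .
\]
Let $|x|\phi^2$ attain its maximum, which is positive, at $x_0$.
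If $|x_0|^3\le|t|$, the maximum is at most
$|t|^{1/3}\|\phi\|_{L^\infty}^2\lesssim1$. If $|x_0|^3>|t|$, we use that
$\phi'(x_0)=-\phi(x_0)/(2x_0)$ at the maximum point:
\[
1\ge|Q(x_0)|=|x_0|\phi(x_0)^2\Bigl|1-\frac{3t}{4x_0^3}\Bigr|
\ge\frac14|x_0|\phi(x_0)^2 .\qedhere
\]
\end{proof}

The terms without derivatives will be measured by
\[
N_I(u):=\int_I\|F(u(t))\|_{L^2}\,dt+\sup_{t\in I}|t|\,\|F(u(t))\|_{L^2}.
\]

\begin{corollary}\label{C:pw}
Let $I$ be an interval and let $u\in C(I;L^2)$ satisfy $K_I(u)<\infty$.
Then $u\in L_x^5L_t^{10}$, and
\begin{align}
\|u\|_{S(I)}&\lesssim K_I(u)
\Bigl(\int_I\Jbr{t}^{-\frac{2\alpha}3}dt\Bigr)^{\frac1{5\alpha}},\label{S}\\
N_I(u)&\lesssim K_I(u)^{2\alpha+1}\sup_{t\in I}\Jbr{t}^{1-\frac{2\alpha}3}.
\label{N}
\end{align}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{C:pw}]
We apply \eqref{pw} with $f=V(-t)u(t)$. The geometric mean of the two
bounds, with weights $2/5$ and $3/5$, is
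\[
|u(t,x)|\lesssim K_I(u)\Jbr{t}^{-\frac2{15}}\Jbr{x}^{-\frac3{10}} .
\]
This gives $u\in L_x^5L_t^{10}$ and, since $3\alpha/4>1$, also \eqref{S}.
Further,
\begin{equation}\label{Fdecay}
\|F(u(t))\|_{L^2}\le|\mu|\,\|u(t)\|_{L^\infty}^{2\alpha}\|u(t)\|_{L^2}
\lesssim K_I(u)^{2\alpha+1}\Jbr{t}^{-\frac{2\alpha}3},
\end{equation}
and \eqref{N} follows since $2\alpha/3>1$.
\end{proof}

\section{Proof of Theorem \ref{T:lwp}}

For a compact interval $I$ and a real-valued $u\in C(I;L^2)$, put
\begin{align*}
A_I(u)&:=\|u\|_{Z(I)}+\|\pt_xu\|_{Z(I)},\\
B_I(u)&:=\sup_{t\in I}\|Ju(t)\|_{L^2}+\|\Lambda u\|_{L_x^\infty L_t^2}.
\end{align*}
Note that $K_I(u)\le A_I(u)+B_I(u)$.

\begin{lemma}\label{L:main}
Suppose that $A_I(u)+B_I(u)<\infty$. For $s\in I$ and $f\in\Sigma$, let
\begin{equation}\label{w}
w(t):=V(t)f+\int_s^tV(t-\tau)\pt_xF(u(\tau))\,d\tau .
\end{equation}
Then $V(-t)w(t)\in C(I;\Sigma)$, and there is $C_0=C_0(\alpha,\mu)$ such that
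\begin{align}
A_I(w)&\le C_0\bigl(\|f\|_{H^1}+\|u\|_{S(I)}^{2\alpha}A_I(u)\bigr),\label{A}\\
B_I(w)&\le C_0\bigl(\|xf\|_{L^2}+\|u\|_{S(I)}^{2\alpha}B_I(u)+N_I(u)\bigr).
\label{B}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:main}]
We have $Lw=\pt_xF(u)$ and $L\pt_xw=\pt_x(F'(u)\pt_xu)$. Hence \eqref{kpv1}
and \eqref{holder} give \eqref{A} and $w\in C(I;H^1)$.

Since $u$ is bounded, $F(u)\in C(I;L^2)$. Thus
$v:=Jw+3tF(u)$ belongs to $C(I;\mathcal S')$, with
$v(s)=V(s)(xf)+3sF(u(s))$. By \eqref{comm},
\[
\pt_xv=\Lambda w,\qquad
Lv=(\Lambda+2)F(u)=F'(u)\Lambda u+2(1-\alpha)F(u).
\]
The last equality is the chain rule. It is valid because $u$ is bounded
and $\Lambda u\in L^2_{\mathrm{loc}}$: by Friedrichs' lemma \cite{Fr}, the
space-time mollifications $u_n$ of $u$ satisfy $\Lambda u_n\to\Lambda u$ in
$L^2_{\mathrm{loc}}$. Now \eqref{kpv2} and \eqref{holder} show that
$v\in C(I;L^2)$ and
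\[
\sup_{t\in I}\|v(t)\|_{L^2}+\|\Lambda w\|_{L_x^\infty L_t^2}
\lesssim\|xf\|_{L^2}+\|u\|_{S(I)}^{2\alpha}B_I(u)+N_I(u).
\]
As $Jw=v-3tF(u)$, we obtain \eqref{B} and $Jw\in C(I;L^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lwp}]
\emph{Existence.}
Let $I=[t_0-T,t_0+T]$ with $T\le1$, and let $\Phi(u)$ be the function
\eqref{w} with $s=t_0$ and $f=V(-t_0)u_0$. By \eqref{kpv1} and
\eqref{holder},
\begin{equation}\label{diff}
\|\Phi(u_1)-\Phi(u_2)\|_{Z(I)}\lesssim
\bigl(\|u_1\|_{S(I)}^{2\alpha}+\|u_2\|_{S(I)}^{2\alpha}\bigr)
\|u_1-u_2\|_{L_x^5L_t^{10}} .
\end{equation}
Put $R_1=2C_0\|f\|_{H^1}$. If $A_I(u)\le R_1$, then Sobolev's inequality
gives $N_I(u)\le R':=C\Jbr{t_0}R_1^{2\alpha+1}$. Put
$R_2=2C_0(\|xf\|_{L^2}+R')$. The set
\[
\{u\in C(I;L^2)\ ;\ A_I(u)\le R_1,\ B_I(u)\le R_2\}
\]
is complete in the metric of $Z(I)$, because $A_I$ and $B_I$ are lower
semicontinuous on $C(I;L^2)$ by duality. On this set, \eqref{S} gives
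$\|u\|_{S(I)}\lesssim T^{1/(5\alpha)}(R_1+R_2)$. By \eqref{A}, \eqref{B} and
\eqref{diff}, $\Phi$ is therefore a contraction of the set into itself
for small $T$. The fixed point is a solution by Lemma \ref{L:main}.
Since $T$ depends only on upper bounds for $|t_0|$ and $\|f\|_\Sigma$,
the blowup criterion follows as well.

\emph{Uniqueness.}
By Corollary \ref{C:pw}, on a short interval any solution lies in
$L_x^5L_t^{10}$ and has small $S$-norm. So \eqref{diff} shows that two
solutions which agree at one time agree near that time, and hence
wherever both are defined. In particular, every solution is locally one
of the fixed points above, and
\begin{equation}\label{finite}
A_I(u)+B_I(u)<\infty\qquad\text{for every compact }I\subset I_{\max}.
\end{equation}

\emph{Conservation laws.}
Let $I\subset I_{\max}$ be compact. Write $g^\eps$ for the mollification of
$g$ in $x$, and $(\cdot,\cdot)$ for the inner product of $L^2(\R)$.
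Uniformly on $I$,
\[
\frac d{dt}M[u^\eps]=(u^\eps,\pt_xF(u)^\eps)\to(u,\pt_xF(u))=0 .
\]
With $h_\eps:=-\pt_x^2u^\eps+F(u^\eps)$ and
$r_\eps:=\pt_xF(u)^\eps-\pt_xF(u^\eps)$, we have
$\pt_tu^\eps=\pt_xh_\eps+r_\eps$, so
$\frac d{dt}E[u^\eps]=(h_\eps,r_\eps)$.
By \eqref{finite}, $h_\eps$ is bounded in $L_x^\infty L_t^2$. Since
$u^\eps\to u$ in $S(I)$ and $\pt_xu^\eps\to\pt_xu$ in $L_x^5L_t^{10}$,
\eqref{holder} shows that both terms of $r_\eps$ tend to $\pt_xF(u)$ in
$L_x^1L_t^2$. We integrate in time and let $\eps\to0$.
\end{proof}

Fix $\delta>0$ with $C_0\delta^{2\alpha}\le1/2$. Lemma \ref{L:main} with
$w=u$, together with \eqref{finite}, gives the following a priori estimate.

\begin{corollary}\label{C:ap}
If $u$ is a solution on $I=[s,T]$ and $\|u\|_{S(I)}\le\delta$, then
\begin{equation}\label{ap}
K_I(u)\le A_I(u)+B_I(u)\lesssim\|V(-s)u(s)\|_\Sigma+N_I(u).
\end{equation}
\end{corollary}

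\section{Proof of Theorem \ref{thm1}}

We first show that a bound in $\Sigma$, of any size, implies scattering.

\begin{lemma}\label{L:sc}
Let $u$ be a maximal-lifespan solution with
$K:=K_{[t_0,T_{\max})}(u)<\infty$ for some $t_0\in I_{\max}$.
Then $T_{\max}=\infty$, $u$ scatters in $\Sigma$ forward in time, and the
left hand side of \eqref{final} is $\lesssim K$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:sc}]
Theorem \ref{T:lwp} gives $T_{\max}=\infty$, and the bound follows from
\eqref{pw} and \eqref{S}. Let $I=[s,t]$. By \eqref{S} and \eqref{N},
both $\|u\|_{S(I)}$ and $N_I(u)$ tend to zero as $s\to\infty$, uniformly in
$t>s$. For large $s$, \eqref{ap} therefore gives
$A_I(u)+B_I(u)\lesssim K+1$. Lemma \ref{L:main} with $f=0$ then yields
\[
\|V(-t)u(t)-V(-s)u(s)\|_\Sigma
\lesssim(K+1)\|u\|_{S(I)}^{2\alpha}+N_I(u)\to0\qquad(s\to\infty).
\]
Hence $V(-t)u(t)$ converges in $\Sigma$.
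\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The function $k(T):=K_{[0,T]}(u)$ is continuous on $[0,T_{\max})$, and
$k(0)=\|u_0\|_\Sigma$. By \eqref{S}, there is $c=c(\alpha,\mu)>0$ such that
$k(T)\le c$ implies $\|u\|_{S([0,T])}\le\delta$. As long as $k(T)\le c$,
\eqref{ap} and \eqref{N} give
\[
k(T)\lesssim\|u_0\|_\Sigma+k(T)^{2\alpha+1}.
\]
If $\eps_0$ is small, continuity implies $k(T)\lesssim\|u_0\|_\Sigma$ for all
$T<T_{\max}$. We conclude by Lemma \ref{L:sc}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here constants may also depend on $u$, $t_0$ and $\kappa$.

\subsubsection*{Step 1: {\rm(iii)}$\Rightarrow${\rm(ii)}}
Put $m(t):=\|F(u(t))\|_{L^2}$. By (iii),
\[
m(t)\lesssim\Jbr{t}^{-(2\alpha+1)\kappa}\qquad(t_0\le t<T_{\max}).
\]
By dominated convergence, $\|u\|_{S([s,T_{\max}))}\le\delta$ for all $s$ close
enough to $T_{\max}$. Thus \eqref{ap} holds on $I=[s,T]$ for such $s$ and
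every $T\in(s,T_{\max})$. If $T_{\max}<\infty$, then $N_I(u)$ is bounded
uniformly in $T$, and (ii) follows.

Suppose that $T_{\max}=\infty$. For $t\ge\max(t_0,1)$, the first inequality in
\eqref{Fdecay}, \eqref{disp} and conservation of mass give
$m(t)\lesssim t^{-2\alpha/3}\|Ju(t)\|_{L^2}^\alpha$. We take the geometric
mean of the two bounds on $m$ that is linear in $\|Ju\|_{L^2}$:
\[
m(t)=m(t)^{1-\frac1\alpha}m(t)^{\frac1\alpha}
\lesssim t^{-1-\eta}\|Ju(t)\|_{L^2},\qquad
\eta:=\frac{(\alpha-1)(2\alpha+1)\kappa}{\alpha}-\frac13 .
\]
The assumption on $\kappa$ says exactly that $\eta>0$. Hence
$N_I(u)\lesssim s^{-\eta}B_I(u)$, uniformly in $s$ and $T$. We fix $s$ so large
that this term can be absorbed in \eqref{ap}, which is legitimate by
\eqref{finite}. Then $K_{[s,T]}(u)\lesssim\|V(-s)u(s)\|_\Sigma$ for all $T>s$,
which gives (ii).

\subsubsection*{Step 2: {\rm(ii)}$\Rightarrow${\rm(i)} and \eqref{final}}
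Since $\alpha<2$, the conservation laws and the inequality
$\|u\|_{L^{2\alpha+2}}^{2\alpha+2}\lesssim
\|u\|_{L^2}^{\alpha+2}\|\pt_xu\|_{L^2}^\alpha$
show that $u(t)$ is bounded in $H^1$. So (ii) implies
$K_{[t_0,T_{\max})}(u)<\infty$ for some $t_0\in I_{\max}$, and then for every
$t_0\in I_{\max}$ by continuity. Lemma \ref{L:sc} gives (i) and \eqref{final}.

\subsubsection*{Step 3: {\rm(i)}$\Rightarrow${\rm(iii)}}
By (i), $K_{[t_0,\infty)}(u)<\infty$. Hence \eqref{S} gives
$\|u\|_{S([t_0,\infty))}<\infty$, and \eqref{Fdecay} gives
$\|u(t)\|_{L^{2(2\alpha+1)}}\lesssim\Jbr{t}^{-\kappa}$ with
\[
\kappa=\frac{2\alpha}{3(2\alpha+1)}>\frac{\alpha}{3(\alpha-1)(2\alpha+1)} .
\]
The last inequality holds because $\alpha>3/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CW} F. M. Christ and M. I. Weinstein,
\emph{Dispersion of small amplitude solutions of the generalized
Korteweg-de Vries equation}, J. Funct. Anal. \textbf{100} (1991), 87--109.

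\bibitem{FLPV} L. G. Farah, F. Linares, A. Pastor and N. Visciglia,
\emph{Large data scattering for the defocusing supercritical generalized
KdV equation}, Comm. Partial Differential Equations \textbf{43} (2018),
118--157; arXiv:1707.03455.

\bibitem{Fr} K. O. Friedrichs,
\emph{The identity of weak and strong extensions of differential operators},
Trans. Amer. Math. Soc. \textbf{55} (1944), 132--151.

\bibitem{HN} N. Hayashi and P. I. Naumkin,
\emph{Large time asymptotics of solutions to the generalized
Korteweg-de Vries equation}, J. Funct. Anal. \textbf{159} (1998), 110--136.

\bibitem{IKT} M. Ifrim, H. Koch and D. Tataru,
\emph{Dispersive decay of small data solutions for the KdV equation},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023); arXiv:1901.05934.

\bibitem{Ka} T. Kato, \emph{On nonlinear Schr\"odinger equations},
Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 113--129.

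\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega,
\emph{Well-posedness and scattering results for the generalized
Korteweg-de Vries equation via the contraction principle},
Comm. Pure Appl. Math. \textbf{46} (1993), 527--620.

\bibitem{KKSV} R. Killip, S. Kwon, S. Shao and M. Vi\c{s}an,
\emph{On the mass-critical generalized KdV equation},
Discrete Contin. Dyn. Syst. \textbf{32} (2012), 191--221; arXiv:0907.5412.

\bibitem{MS0} S. Masaki and J. Segata,
\emph{On the well-posedness of the generalized Korteweg-de Vries equation in
scale-critical $\hat L^r$-space}, Anal. PDE \textbf{9} (2016), 699--725.

\bibitem{MS} S. Masaki and J. Segata,
\emph{Scattering problem for the generalized Korteweg-de Vries equation},
arXiv:2408.00261.

\bibitem{PV} G. Ponce and L. Vega,
\emph{Nonlinear small data scattering for the generalized Korteweg-de Vries
equation}, J. Funct. Anal. \textbf{90} (1990), 445--457.

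\bibitem{Se} J. Segata,
\emph{Remark on scattering for the generalized Korteweg-de Vries equation},
arXiv:2612.14452.

\bibitem{St} W. A. Strauss,
\emph{Dispersion of low-energy waves for two conservative equations},
Arch. Rational Mech. Anal. \textbf{55} (1974), 86--92.

\end{thebibliography}

\end{document}
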